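\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\remend}{\hfill$\blacktriangleleft$}

\begin{document}

\title{Antiferromagnetic Potts models on bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

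\begin{abstract}
We determine how few proper $q$-colourings a bipartite graph of given degree can have. Adapting the rank-2 approximation of the random cluster model, we bound the partition function of the antiferromagnetic Potts model on any bipartite graph from below by that of a ferromagnetic Ising model with vertex-dependent external fields. This yields a lower bound of Bethe type that depends only on the numbers of vertices and edges.

For all $q\geq 4$, all degrees $d\geq 3$ and all temperatures, including zero, this bound is sharp: random $d$-regular bipartite graphs attain it up to a polynomial factor. For proper colourings, the sharp constant had been identified by Csikv\'ari and Lin when $q\geq d+1$. We further show that many short cycles increase the partition function exponentially, so that regular graphs can be asymptotically extremal only when they are locally tree-like. For $q=3$ our lower bound holds, but we do not determine the optimal constant.
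\end{abstract}

\maketitle

\section{Antiferromagnetic Potts models}
\label{sec-intro}
This section describes the extremal problem and the model, and contains the statements of our results.

\subsection{Introduction and motivation}
A basic question about a counting problem is which $d$-regular graphs make the count largest or smallest, after normalising exponentially by the number of vertices. See \cite{Zhao17} for a survey. On bipartite graphs, the minimum is often the value that the Bethe approximation assigns to the infinite $d$-regular tree. For perfect matchings, this is a theorem of Schrijver \cite{Schr98}. For independent sets, it follows from the work of Ruozzi \cite{Ruoz12}, and Csikv\'ari \cite{Csik16} gives several further examples. On the other hand, the Bethe approximation is not a lower bound for every model on bipartite graphs \cite{CsiRuoSha22}.
\smallskip

For proper $q$-colourings, the maximum is attained by $K_{d,d}$ \cite{GalTet04,SahSawStoZha20}. The minimum over all $d$-regular graphs is zero when $q\leq d$, because of $K_{d+1}$, so that the natural class for the minimum is that of the bipartite graphs. Csikv\'ari and Lin \cite{CsiLin17} prove that a bipartite graph with $n$ vertices and $m$ edges has at least
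\begin{equation}
\label{CL-bound}
q^n(1-1/q)^m
\end{equation}
proper $q$-colourings. Using a result of Bandyopadhyay and Gamarnik \cite{BanGam08}, they conclude that \eqref{CL-bound} gives the optimal constant for $d$-regular bipartite graphs when $q\geq d+1$. For $q<d$, the two sides of the graph prefer different colours, and \eqref{CL-bound} ceases to be sharp. To our knowledge, the optimal constant was not known for any pair $3\leq q<d$.
\smallskip

In this paper, we find this constant for all $q\geq 4$ and $d\geq 3$, and we solve the same problem for the antiferromagnetic Potts model at every temperature (Theorem \ref{thm-main}). Our method comes from the ferromagnetic world. Bencs, Borb\'enyi and Csikv\'ari \cite{BenBorCsi23} approximate the random cluster model by a two-spin model, by singling out one colour and averaging the interaction among the others. Can and van der Hofstad \cite{CanHof25} extend this \emph{rank-2 approximation} to external fields, rewrite it as an Ising model with degree-dependent fields, and apply Ruozzi's theorem to obtain a Bethe lower bound. We show that these steps have antiferromagnetic counterparts on bipartite graphs. The colours now need to be split into two \emph{halves}, and it is the bipartition of the graph that makes the resulting two-spin model ferromagnetic.

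\subsection{Model}
\label{sec-model}
We now define the partition function, and the constant that will turn out to be extremal.
\smallskip

\paragraph{\bf The Potts antiferromagnet.} Let $G=(V(G),E(G))$ be a finite simple bipartite graph with sides $V_0$ and $V_1$, and let $n=|V(G)|$. Its \emph{average degree} is $2|E(G)|/n$. For an integer $q\geq 1$ and $\theta\in(0,1]$, let
\begin{equation}
\label{Z-def}
Z_G(q,\theta)=\sum_{\sigma\in[q]^{V(G)}}\ \prod_{\{u,v\}\in E(G)}\big(1-\theta\indic{\sigma_u=\sigma_v}\big).
\end{equation}
This is the partition function of the antiferromagnetic Potts model at inverse temperature $\beta$, where $\theta=1-\e^{-\beta}$. In particular, $Z_G(q,1)$ is the number of proper $q$-colourings of $G$. We call $\frac1n\log Z_G(q,\theta)$ the \emph{pressure per particle}. For $S\subseteq V(G)$, we write $G[S]$ for the induced subgraph and $E(S)$ for its edge set.
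\medskip

\paragraph{\bf The extremal constant.} Let $q\geq 2$, and let $d>1$ be real. Put
\[
a=\lfloor q/2\rfloor,\qquad b=\lceil q/2\rceil,\qquad p=\frac{d}{d-1},
\]
and define $\Phi_{q,d}(\theta)>0$ by
\begin{equation}
\label{Phi-def}
\Phi_{q,d}(\theta)^2=\sup_{x,y>0}\ \frac{\big[(ax+b)(a+by)-\theta(ax+by)\big]^d}{(ax^p+b)^{d-1}(a+by^p)^{d-1}}.
\end{equation}
The choice $x=y=1$ gives $\Phi_{q,d}(\theta)\geq q(1-\theta/q)^{d/2}$, which corresponds to \eqref{CL-bound}. Letting $x,y\to\infty$ gives $\Phi_{q,d}(\theta)\geq\sqrt{ab}$, which corresponds to using $a$ of the colours on one side and the remaining $b$ on the other.
\medskip

\paragraph{\bf Organisation of this section.} Section \ref{sec-general} compares the Potts antiferromagnet to an Ising ferromagnet, and Section \ref{sec-Bethe} states the resulting Bethe bound. Section \ref{sec-regular} contains the solution of the extremal problem. Related work and open problems are collected in Section \ref{sec-discussion}.

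\subsection{Main results for general bipartite graphs}
\label{sec-general}
Our first result replaces the $q$ colours by two spins.

\begin{theorem}[Rank-2 lower bound for the Potts antiferromagnet]
\label{thm-rank2}
Let $G$ be a bipartite graph, $q\geq 2$ and $\theta\in(0,1]$. Then $Z_G(q,\theta)\geq Z_G^{(2)}(q,\theta)$, where
\begin{equation}
\label{Z2-def}
Z_G^{(2)}(q,\theta)=\sum_{S\subseteq V(G)}a^{|S|}\,b^{\,n-|S|}\Big(1-\frac{\theta}{a}\Big)^{|E(S)|}\Big(1-\frac{\theta}{b}\Big)^{|E(V(G)\setminus S)|}.
\end{equation}
\end{theorem}

We prove Theorem \ref{thm-rank2} in Section \ref{sec-rank2}.
\medskip

\paragraph{\bf Rewrite in terms of Ising models.} Give the vertices in $S$ the spin $+$, and all others the spin $-$. Then \eqref{Z2-def} is the partition function of the two-spin model with vertex weights $\bpsi$ and edge weights $\psi$ given by
\begin{equation}
\label{psi-def}
\begin{gathered}
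\bpsi(+)=a,\qquad \bpsi(-)=b,\\
\psi(+,+)=1-\theta/a,\qquad \psi(-,-)=1-\theta/b,\qquad \psi(+,-)=\psi(-,+)=1.
\end{gathered}
\end{equation}
Since $\psi(+,+)\psi(-,-)<\psi(+,-)^2$, this model becomes ferromagnetic when the spins in $V_1$ are reversed. Explicitly, for $\theta<a$, define $\beta^*>0$, $B_1$ and $B_0$ by
\[
\e^{-4\beta^*}=(1-\theta/a)(1-\theta/b),\qquad \e^{4B_1}=\frac{1-\theta/a}{1-\theta/b},\qquad \e^{2B_0}=\frac ab .
\]
Writing $d_v$ for the degree of $v$, we then have
\begin{equation}
\label{Ising-form}
Z_G^{(2)}(q,\theta)=(ab)^{n/2}\e^{-\beta^*|E(G)|}\sum_{\tau\in\{\pm1\}^{V(G)}}\exp\Big(\beta^*\!\!\sum_{\{u,v\}\in E(G)}\!\!\tau_u\tau_v+\sum_{v\in V(G)}\pm(B_1d_v+B_0)\tau_v\Big),
\end{equation}
where the sign is $+$ on $V_0$ and $-$ on $V_1$.

\begin{remark}[The role of the parity of $q$]
{\rm For odd $q$, the external fields in \eqref{Ising-form} have opposite signs on the two sides. For even $q$ they vanish, and the high-temperature expansion turns Theorem \ref{thm-rank2} into
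\[
Z_G(q,\theta)\geq q^n\Big(1-\frac\theta q\Big)^{|E(G)|}\sum_{F}\Big(\frac{\theta}{q-\theta}\Big)^{|F|},
\]
where the sum runs over the sets $F\subseteq E(G)$ in which all degrees are even. For $\theta=1$, the term $F=\emptyset$ is \eqref{CL-bound}.}\remend
\end{remark}

\subsection{Bethe lower bound on bipartite graphs}
\label{sec-Bethe}
Ruozzi's theorem \cite{Ruoz12} allows for external fields of arbitrary signs, and thus applies to \eqref{Ising-form}. It leads to the following inequality, which makes no assumption on the girth or on the individual degrees:

\begin{theorem}[Lower bound in terms of the average degree]
\label{thm-Bethe}
Let $G$ be a bipartite graph with $n$ vertices and average degree $d>1$. Then, for all $q\geq2$ and $\theta\in(0,1]$,
\[
Z_G(q,\theta)\geq \Phi_{q,d}(\theta)^n .
\]
\end{theorem}

The proof is in Section \ref{sec-Bethe-proof}.

\subsection{Results for regular bipartite graphs}
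\label{sec-regular}
Let $\mathcal{G}_d$ be the class of $d$-regular bipartite graphs. Our main result is that the constant in Theorem \ref{thm-Bethe} cannot be improved:

\begin{theorem}[Minimal pressure per particle]
\label{thm-main}
Let $q\geq4$ and $d\geq3$ be integers, and let $\theta\in(0,1]$. Then
\begin{equation}
\label{main-eq}
\inf_{G\in\mathcal{G}_d}Z_G(q,\theta)^{1/|V(G)|}=\Phi_{q,d}(\theta),
\end{equation}
and the infimum over all bipartite graphs of average degree $d$ is the same. Moreover, there is a constant $C=C(q,d)$ such that a uniformly random graph $G_n\in\mathcal{G}_d$ with $n/2$ vertices on each side satisfies, for all large even $n$,
\begin{equation}
\label{quenched-annealed}
\Phi_{q,d}(\theta)^n\leq Z_{G_n}(q,\theta)\qquad\text{and}\qquad \E[Z_{G_n}(q,\theta)]\leq Cn^{4q}\,\Phi_{q,d}(\theta)^n.
\end{equation}
\end{theorem}

For example, the optimal constant for $4$-colourings of $5$-regular bipartite graphs is $\Phi_{4,5}(1)\approx2.09$, whereas \eqref{CL-bound} gives approximately $1.95$.
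\medskip

\paragraph{\bf The phase transition of the minimal pressure.} We can now say exactly when the bound of Csikv\'ari and Lin is optimal:

\begin{corollary}[Location of the phase transition]
\label{cor-threshold}
In the setting of Theorem \ref{thm-main}, the infimum in \eqref{main-eq} equals $q(1-\theta/q)^{d/2}$ when $\theta\leq q/d$, and is strictly larger when $\theta>q/d$.
\end{corollary}

The value $\theta=q/d$ is also the uniqueness threshold of the model on the $d$-regular tree; see \cite{GalSteVig15} and the recent work of Wu, Xu and Yang \cite{WuXuYan26}.
\medskip

\paragraph{\bf The structure of nearly extremal graphs.} Every short cycle costs a constant factor:

\begin{theorem}[Short cycles increase the pressure]
\label{thm-cycles}
In the setting of Theorem \ref{thm-main}, for every even $\ell\geq4$ there exists $c=c(q,d,\theta,\ell)>0$ with the following property. If a bipartite graph $G$ with $n$ vertices and average degree $d$ contains $m$ vertex-disjoint cycles of length $\ell$, then
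\[
Z_G(q,\theta)\geq \e^{cm}\,\Phi_{q,d}(\theta)^n .
\]
\end{theorem}

Consequently, the infimum in \eqref{main-eq} is not attained. Further, in a $d$-regular graph, a cycle of length $\ell$ meets a bounded number of other such cycles. A sequence in $\mathcal{G}_d$ that approaches the infimum therefore has $o(n)$ cycles of each length, that is, it is locally tree-like.

\subsection{Discussion and open problems}
\label{sec-discussion}
We place the ingredients of the proofs in the literature, and list what remains open.
\medskip

\paragraph{\bf Relation to the literature.} The route from a rank-1 bound, through a rank-2 bound, to the Bethe functional is that of \cite{BenBorCsi23,CanHof25}. The rank-1 bound that we need is \eqref{CL-bound}, extended to positive temperature. Analogues of Theorem \ref{thm-cycles} are proved in \cite{BenBorCsi23} for the random cluster model, and in \cite{CsiLin17} relative to the bound \eqref{CL-bound}.

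Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GalSteVig15} express the pressure of \emph{random} regular bipartite graphs as an induced matrix norm. For the Potts antiferromagnet, they show that the maximisers take at most three values, and they identify the maximisers for even $q$. What Theorem \ref{thm-main} adds is that no bipartite graph lies below the random one. Since we need the value of the norm for odd $q$ as well, we compute it from scratch in Section \ref{sec-variational}. The integral representation used there is modelled on one for the entropy in \cite{JozMit15}.
\medskip

\paragraph{\bf Three colours.} We do not settle the case $q=3$. Theorem \ref{thm-Bethe} and Lemma \ref{lem-first-moment} below still give a lower and an upper bound on the infimum, but our proof that they agree needs $q\geq4$. Numerical evaluation, on which nothing here relies, indicates that they can differ: for $d=4$ and $\theta=1$ we find $1.501$ and $1.502$. A sharp bound for $q=3$ thus seems to require more than two spins.
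\medskip

\paragraph{\bf Locally tree-like graphs.} Sly and Sun \cite{SlySun14} prove that, for two-spin models, all locally tree-like sequences in $\mathcal{G}_d$ have the same limiting pressure. We expect the same here, which would be a converse to Theorem \ref{thm-cycles}:

\begin{conjecture}[Locally tree-like graphs are extremal]
In the setting of Theorem \ref{thm-main}, every locally tree-like sequence $(G_n)_{n\geq 1}$ in $\mathcal{G}_d$ satisfies $Z_{G_n}(q,\theta)^{1/|V(G_n)|}\to\Phi_{q,d}(\theta)$.
\end{conjecture}

\section{Rank-2 approximations: Proof of Theorem \ref{thm-rank2}}
\label{sec-rank2}
We start from the rank-1 bound. For $\theta=1$ this is \cite[Corollary 1.2]{CsiLin17}, and we follow their proof, using the embedded Ising model of \cite{WanSweKot89} at positive temperature.

\begin{lemma}[Rank-1 lower bound]
\label{lem-rank1}
For every bipartite graph $H$, every integer $q\geq1$ and every $\theta\in(0,1]$,
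\[
Z_H(q,\theta)\geq q^{|V(H)|}(1-\theta/q)^{|E(H)|}.
\]
\end{lemma}

\begin{proof}
For $q=1$, equality holds. Let $q\geq2$. By continuity, we may take $\theta<1$. Consider the Potts measure $\pp$ on any bipartite graph, and let $u$ and $v$ lie on opposite sides. Condition on the set $U$ of vertices with colour $1$ or $2$, and on the colours outside $U$. After interchanging the colours $1$ and $2$ on one side of the graph, the colours on $U$ form a ferromagnetic Ising model without external field. By Griffiths' first inequality,
\[
\pp(\sigma_u=\sigma_v\in\{1,2\})\leq\pp(\{\sigma_u,\sigma_v\}=\{1,2\}).
\]
Write $\pi=\pp(\sigma_u=\sigma_v)$. By the symmetry of the colours, this inequality reads $2\pi/q\leq 2(1-\pi)/(q(q-1))$, so that $\pi\leq 1/q$. Adding the edge $\{u,v\}$ thus multiplies the partition function by $1-\theta\pi\geq1-\theta/q$. The lemma follows by adding the edges of $H$ one by one.
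\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank2}]
Let $S$ be the set of vertices that receive one of the first $a$ colours. An edge between $S$ and its complement is never monochromatic, so that
\[
Z_G(q,\theta)=\sum_{S\subseteq V(G)}Z_{G[S]}(a,\theta)\,Z_{G[V(G)\setminus S]}(b,\theta).
\]
Both induced subgraphs are bipartite. Applying Lemma \ref{lem-rank1} to each of them gives \eqref{Z2-def}.
\end{proof}

\section{Bethe bounds: Proofs of Theorems \ref{thm-Bethe} and \ref{thm-cycles}}
\label{sec-Bethe-proof}
A function $\psi$ on $\{-,+\}^A$ is \emph{log-supermodular} when $\psi(\tau\wedge\tau')\psi(\tau\vee\tau')\geq\psi(\tau)\psi(\tau')$ for all $\tau,\tau'$. Products of such functions are again log-supermodular. We use Ruozzi's theorem in the following form:

\begin{theorem}[Bethe bound for log-supermodular models \cite{Ruoz12}]
\label{thm-Ruozzi}
Let $V$ be a finite set and $\mathcal{A}$ a collection of subsets of $V$. For $v\in V$, let $\bpsi_v$ be a positive function on $\{-,+\}$. For $A\in\mathcal{A}$, let $\psi_A$ be a positive log-supermodular function on $\{-,+\}^A$. Let $\mu_v$ and $\mu_A$ be probability distributions on these spaces, such that $\mu_A$ has marginal $\mu_v$ at every $v\in A$. Then
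\begin{equation}
\label{Ruozzi-eq}
\log\sum_{\tau\in\{-,+\}^V}\prod_{v\in V}\bpsi_v(\tau_v)\prod_{A\in\mathcal{A}}\psi_A(\tau_A)
\geq\sum_{v\in V}\E_{\mu_v}\Big[\log\frac{\bpsi_v}{\mu_v}\Big]+\sum_{A\in\mathcal{A}}\E_{\mu_A}\Big[\log\frac{\psi_A\prod_{v\in A}\mu_v}{\mu_A}\Big].
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-Bethe}}
It suffices to prove the bound for each fixed pair $x,y>0$ in \eqref{Phi-def}. By continuity in $\theta$, we may then assume that $\psi>0$ in \eqref{psi-def}. After reversing the spins in $V_1$, every edge weight is log-supermodular. Such a relabelling changes neither side of \eqref{Ruozzi-eq}, so that Theorem \ref{thm-Ruozzi} applies to $Z_G^{(2)}(q,\theta)$.

For a probability distribution $\gamma$ on $\{-,+\}^2$ with marginals $\gamma_0$ and $\gamma_1$, define
\[
\sV(\gamma_i)=\sum_\tau\gamma_i(\tau)\log\frac{\bpsi(\tau)}{\gamma_i(\tau)},\qquad
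\sE(\gamma)=\sum_{\tau,\tau'}\gamma(\tau,\tau')\log\frac{\psi(\tau,\tau')\gamma_0(\tau)\gamma_1(\tau')}{\gamma(\tau,\tau')}.
\]
Using $\gamma$ on every edge, and $\gamma_i$ on every vertex of $V_i$, we obtain
\[
\log Z_G^{(2)}(q,\theta)\geq|V_0|\,\sV(\gamma_0)+|V_1|\,\sV(\gamma_1)+|E(G)|\,\sE(\gamma).
\]
The same holds with $V_0$ and $V_1$ interchanged. The average of the two bounds is
\begin{equation}
\label{averaged}
\log Z_G^{(2)}(q,\theta)\geq\frac n2\big[\sV(\gamma_0)+\sV(\gamma_1)+d\,\sE(\gamma)\big].
\end{equation}
Now let $f(+)=x$, $f(-)=1$, $g(+)=1$, $g(-)=y$, and choose
\begin{equation}
\label{gamma-choice}
\gamma(\tau,\tau')=\frac{\bpsi(\tau)f(\tau)\,\psi(\tau,\tau')\,\bpsi(\tau')g(\tau')}{\sN},\qquad \sN=(ax+b)(a+by)-\theta(ax+by).
\end{equation}
Since $d=p(d-1)$, the expression in square brackets in \eqref{averaged} equals
\[
d\log\sN+(d-1)\sum_\tau\gamma_0(\tau)\log\frac{\gamma_0(\tau)}{\bpsi(\tau)f(\tau)^p}+(d-1)\sum_\tau\gamma_1(\tau)\log\frac{\gamma_1(\tau)}{\bpsi(\tau)g(\tau)^p}.
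\]
By Jensen's inequality, the two sums are at least $-\log(ax^p+b)$ and $-\log(a+by^p)$, respectively. The square bracket is therefore at least the logarithm of the ratio in \eqref{Phi-def}. Together with Theorem \ref{thm-rank2}, this proves the claim. \qed

\subsection{Proof of Theorem \ref{thm-cycles}}
Since $q\geq4$, we have $\psi>0$. By Proposition \ref{prop-blocks} below, the supremum in \eqref{Phi-def} is attained. Let $\gamma$ be the corresponding distribution \eqref{gamma-choice}, and write $\gamma_v=\gamma_i$ for $v\in V_i$.

We repeat the previous proof, but for each of the $m$ cycles $C$ we merge its $\ell$ edge weights into a single factor $\psi_C$. It suffices to find a distribution $\mu_C$ with marginals $(\gamma_v)_{v\in C}$ whose contribution to \eqref{Ruozzi-eq} is at least $\ell\,\sE(\gamma)+c$. Rotating the cycle by one step then gives the same gain when $V_0$ and $V_1$ are interchanged.

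For $t\in\mathbb{R}^C$, let $Z_C(t)=\sum_\tau\psi_C(\tau)\prod_{v\in C}\e^{t_v\tau_v}$. As $\psi_C>0$ and every $\gamma_v$ has full support, the function $\log Z_C(t)-\sum_vt_v\E_{\gamma_v}[\tau_v]$ tends to infinity with $t$, and so has a minimiser. At this minimiser, $\mu_C(\tau)=\psi_C(\tau)\prod_v\e^{t_v\tau_v}/Z_C(t)$ has the required marginals. Its contribution to \eqref{Ruozzi-eq} is
\[
\log Z_C(t)-K,\qquad\text{where}\qquad K=\sum_{v\in C}\E_{\gamma_v}\Big[\log\frac{\e^{t_v\tau_v}}{\gamma_v(\tau_v)}\Big].
\]
Now $Z_C(t)=\operatorname{tr}T$, where $T$ is the product of the $\ell$ transfer matrices around the cycle. The entries of $T$ are positive, and $\det T=(\det\psi)^\ell>0$ because $\ell$ is even. Hence $\operatorname{tr}T>\Lambda$, where $\Lambda$ is the largest eigenvalue of $T$.

Finally, consider the path that winds $j$ times around $C$, with the same weights. The logarithm of its partition function is $j\log\Lambda+O(1)$. By the Gibbs variational principle, applied to the Markov chain with edge marginals $\gamma$, this logarithm is at least $j(\ell\,\sE(\gamma)+K)-O(1)$. Thus $\log\Lambda\geq\ell\,\sE(\gamma)+K$, and we can take $c=\log(\operatorname{tr}T/\Lambda)>0$. \qed

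\section{Random regular bipartite graphs: Proof of Theorem \ref{thm-main}}
\label{sec-random}
From now on, $q\geq 3$ and $d\geq3$ are integers. For $f,g\in[0,\infty)^q$, write $|f|=\sum_if_i$, and define
\begin{equation}
\label{R-def}
\sN(f,g)=|f|\,|g|-\theta\sum_{i=1}^qf_ig_i,\qquad \sR=\max_{f,g\neq0}\frac{\sN(f,g)}{\|f\|_p\|g\|_p}.
\end{equation}
The link between $\sR$ and the first moment is due to \cite{GalSteVig15}. We only need the upper bound, which has a short proof.

\begin{lemma}[Annealed upper bound]
\label{lem-first-moment}
For all large even $n$, $\E[Z_{G_n}(q,\theta)]\leq Cn^{4q}\,\sR^{dn/2}$, where $C=C(q,d)$.
\end{lemma}

\begin{proof}
In the bipartite configuration model, the $m=dn/2$ half-edges on one side are matched uniformly to the $m$ half-edges on the other. The result is simple with probability bounded away from zero \cite{ONei69}, and conditionally on being simple it is distributed as $G_n$. It thus suffices to treat the configuration model.

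Fix $\sigma$ with colour frequencies $\alpha$ on $V_0$ and $\alpha'$ on $V_1$. Let $(m_{ij})$ be an array with row sums $m\alpha$ and column sums $m\alpha'$. The probability that, for all $i$ and $j$, exactly $m_{ij}$ edges join colour $i$ in $V_0$ to colour $j$ in $V_1$ equals
\[
\binom{m}{(m_{ij})}\binom{m}{m\alpha}^{-1}\binom{m}{m\alpha'}^{-1}.
\]
Let $H$ denote the entropy, and take $f_i=\alpha_i^{1/p}$ and $g_j=(\alpha'_j)^{1/p}$, so that $\|f\|_p=\|g\|_p=1$. By the multinomial theorem,
\[
\sum_{(m_{ij})}\binom{m}{(m_{ij})}\prod_{i,j}\big(1-\theta\indic{i=j}\big)^{m_{ij}}
\leq\frac{\sN(f,g)^m}{\prod_if_i^{m\alpha_i}\prod_jg_j^{m\alpha'_j}}\leq\sR^m\e^{m(H(\alpha)+H(\alpha'))/p}.
\]
Further, $\binom{m}{m\alpha}\geq(m+1)^{-q}\e^{mH(\alpha)}$, and at most $\e^{m(H(\alpha)+H(\alpha'))/d}$ configurations $\sigma$ have the given frequencies. Since $1/p+1/d=1$, the entropies cancel, and each pair $(\alpha,\alpha')$ contributes at most $(m+1)^{2q}\sR^m$. There are at most $(m+1)^{2q}$ such pairs.
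\end{proof}

Call $(f,g)$ a \emph{two-block pair} when all its entries are positive, and $[q]$ can be split into two sets of sizes $a$ and $b$ on each of which both $f$ and $g$ are constant. By homogeneity, \eqref{Phi-def} is the supremum of $(\sN(f,g)/\|f\|_p\|g\|_p)^d$ over all two-block pairs. The following proposition, which is proved in Section \ref{sec-variational}, shows that nothing is lost by this restriction:

\begin{proposition}[Two blocks suffice]
\label{prop-blocks}
Let $q\geq4$, $d\geq3$ and $\theta\in(0,1]$. Then the maximum in \eqref{R-def} is attained at a two-block pair, so that $\sR^{d/2}=\Phi_{q,d}(\theta)$. When $\theta\leq q/d$, it is attained at a pair of constant vectors.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-Bethe} shows that both infima are at least $\Phi_{q,d}(\theta)$, and gives the first bound in \eqref{quenched-annealed}. Lemma \ref{lem-first-moment} and Proposition \ref{prop-blocks} give the second bound. Hence, for every large even $n$, some $G\in\mathcal{G}_d$ on $n$ vertices satisfies $Z_G(q,\theta)\leq Cn^{4q}\Phi_{q,d}(\theta)^n$. Take $n$th roots and let $n\to\infty$.
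\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
The case $\theta\leq q/d$ is the last claim of Proposition \ref{prop-blocks}. For $\theta>q/d$, take $\xi\in\mathbb{R}^q$ constant on the two blocks, with $\sum_i\xi_i=0$ and $\sum_i\xi_i^2=q$. Let $f_i=1+t\xi_i$ and $g_i=1-t\xi_i$. As $t\to0$,
\[
\log\frac{\sN(f,g)}{\|f\|_p\|g\|_p}=\log\frac{q(q-\theta)}{q^{2/p}}+t^2\Big(\frac{\theta}{q-\theta}-\frac1{d-1}\Big)+O(t^3),
\]
and the coefficient of $t^2$ is positive.
\end{proof}

\section{The variational problem: Proof of Proposition \ref{prop-blocks}}
\label{sec-variational}
In Section \ref{sec-critical}, we show that the coordinates of a maximiser lie on an explicit curve. Section \ref{sec-averaging} introduces an averaging operation, which settles the case of even $q$. For odd $q$, Section \ref{sec-odd} reduces the claim to excluding one type of maximiser, and this is done in Section \ref{sec-shape}. Throughout, $k=d-1\geq2$, so that $p=1+1/k\in(1,2)$.

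\subsection{The critical point equations}
\label{sec-critical}
Let $\sM(f,g)=\sum_i(f_i^p+g_i^p)$. We have $\|f\|_p\|g\|_p\leq(\sM/2)^{2/p}$, with equality when the two norms agree. Therefore, $\sR$ is also the maximum of $\sN/(\sM/2)^{2/p}$, and every maximiser of this ratio is a maximiser in \eqref{R-def}. Fix such a maximiser $(f,g)$. Multiplying both vectors by the same constant, we arrange that $2\sN/\sM=\theta$. The first-order conditions then read
\begin{equation}
\label{first-order}
|g|-\theta g_i=\theta f_i^{1/k},\qquad |f|-\theta f_i=\theta g_i^{1/k}\qquad(i\in[q]).
\end{equation}
They also hold at vanishing coordinates, because their left-hand sides are non-negative. In fact, no coordinate vanishes. Indeed, $f_i=0$ would force $g_j=0$ for all $j\neq i$. The second equation would then show that $f$ is supported on $\{j\}$ for each such $j$, so that $f=0$. The same argument applies to $g$.

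Interchanging $f$ and $g$ if necessary, we assume that $h:=(|g|-|f|)/\theta\geq0$. Put $u_i=f_i^{1/k}$ and $v_i=g_i^{1/k}$. Adding the equations in \eqref{first-order}, we see that all points $(u_i,v_i)$ lie on the curve
\begin{equation}
\label{curve}
u+u^k+v+v^k=(|f|+|g|)/\theta,\qquad u,v>0.
\end{equation}
We parametrise this curve by $r=u-v\in(-\bar r,\bar r)$. Replacing $r$ by $-r$ interchanges $u$ and $v$. Define the following functions of $r$:
\[
s=u^k-v^k,\quad \Gamma=r-s,\quad X=ku^{k-1},\quad Y=kv^{k-1},\quad D=XY,\quad \Omega=2+X+Y.
\]
Write $r^{(i)}=u_i-v_i$. Subtracting the equations in \eqref{first-order}, and recalling the definition of $h$, we obtain
\begin{equation}
\label{root-eq}
\Gamma(r^{(i)})=h\quad\text{for all }i,\qquad\qquad S:=\sum_{i=1}^qs(r^{(i)})=-\theta h.
\end{equation}
Differentiating \eqref{curve} gives $u'=(1+Y)/\Omega$ and $v'=-(1+X)/\Omega$. Hence
\begin{equation}
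\label{derivatives}
\Gamma'=\frac{2(1-D)}{\Omega},\qquad s'=\frac{X+Y+2D}{\Omega},\qquad (u^k+v^k)'=\frac{X-Y}{\Omega},\qquad (uv)'=-\frac{r+ks}{\Omega}.
\end{equation}
Thus $s$ is odd and strictly increasing. For $r>0$, the function $u^k+v^k$ increases, while $uv$ and $D$ strictly decrease to zero.

Let $w$ be the common value of $u$ and $v$ at $r=0$, and let $\rho=kw^{k-1}=\sqrt{D(0)}$. By the above monotonicity,
\begin{equation}
\label{corner}
f_i+g_i\geq2w^k\qquad\text{and}\qquad f_ig_i\leq w^{2k}\qquad(i\in[q]).
\end{equation}
Summing the first inequality and using \eqref{curve} at $r=0$, we find that $qw^k\leq\theta(w+w^k)$, that is,
\begin{equation}
\label{rho-bound}
\rho\leq\frac{k\theta}{q-\theta}\leq\frac{k}{q-1}.
\end{equation}
If $\rho\leq1$, then $\Gamma$ is strictly increasing. In that case all $r^{(i)}$ coincide, $f$ and $g$ are constant, and we are done. By \eqref{rho-bound}, this covers the case $\theta\leq q/d$.

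From now on, we assume that $\rho>1$. Let $r_*>0$ be the point where $D=1$. The odd function $\Gamma$ is then strictly decreasing on $[-r_*,r_*]$ and strictly increasing on $[r_*,\bar r)$.

\subsection{Averaging the colours}
\label{sec-averaging}
Let $\Sigma_i=f_i+g_i$ and $\Pi_i=f_ig_i$. Then
\begin{equation}
\label{N-rewrite}
\sN=\frac14\Big(\sum_i\Sigma_i\Big)^2-\frac14S^2-\theta\sum_i\Pi_i,\qquad S=\sum_i(f_i-g_i).
\end{equation}
For $1<p<2$, scaling shows that $\int_0^\infty[z/t-\log(1+z/t)]t^{p-1}\,dt=c_pz^p$ for $z\geq0$, where $0<c_p<\infty$. Therefore,
\begin{equation}
\label{integral}
c_p(f_i^p+g_i^p)=\int_0^\infty\Big[\frac{\Sigma_i}{t}-\log\Big(1+\frac{\Sigma_i}{t}+\frac{\Pi_i}{t^2}\Big)\Big]t^{p-1}\,dt,
\end{equation}
and the right-hand side is a \emph{convex} function of $(\Sigma_i,\Pi_i)\in[0,\infty)^2$.

Let $(\bar\Sigma,\bar\Pi)$ be the average of the points $(\Sigma_i,\Pi_i)$. For $\lambda\in[0,1]$, put
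\[
(\Sigma_i^\lambda,\Pi_i^\lambda)=(1-\lambda)(\Sigma_i,\Pi_i)+\lambda(\bar\Sigma,\bar\Pi).
\]
By \eqref{corner}, $\Sigma_i^\lambda\geq2w^k$ and $0<\Pi_i^\lambda\leq w^{2k}$, so that $z^2-\Sigma_i^\lambda z+\Pi_i^\lambda$ has two positive real roots. Given signs $\omega_i\in\{-1,1\}$, let $f_i^\lambda$ and $g_i^\lambda$ be these roots, ordered so that $\omega_i(f_i^\lambda-g_i^\lambda)\geq0$. Let $S^\lambda=\sum_i(f^\lambda_i-g^\lambda_i)$, which is continuous in $\lambda$. By \eqref{N-rewrite} and \eqref{integral},
\begin{equation}
\label{averaging}
\sM(f^\lambda,g^\lambda)\leq\sM(f,g),\qquad \sN(f^\lambda,g^\lambda)=\sN(f,g)+\tfrac14\big(S^2-(S^\lambda)^2\big).
\end{equation}

If $q$ is even, take $\lambda=1$ and $q/2$ signs of each kind. Then $S^1=0$, so that $(f^1,g^1)$ is again a maximiser. It is a two-block pair, which proves Proposition \ref{prop-blocks} for even $q$.

\subsection{An odd number of colours}
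\label{sec-odd}
Let $q=2a+1$ with $a\geq2$. We suppose that $(f,g)$ is not a two-block pair, and work towards a contradiction.
\medskip

\paragraph{\bf A second-order condition.} Consider a perturbation $(\delta f,\delta g)$ that leaves $|f|$, $|g|$ and $\sM$ unchanged to first order. By \eqref{first-order}, it also leaves $\sN$ unchanged to first order. Expanding $\log\sN-\frac2p\log\sM$ to second order, and using that $2\sN/\sM=\theta$, we see that maximality implies
\[
\sum_i\Big(\frac{\delta f_i^2}{X(r^{(i)})}+2\,\delta f_i\,\delta g_i+\frac{\delta g_i^2}{Y(r^{(i)})}\Big)\geq0 .
\]
We move along the tangent of the curve, by taking $(\delta f_i,\delta g_i)=\zeta_i(Xu',Yv')/s'$, evaluated at $r^{(i)}$. Then $\delta f_i-\delta g_i=\zeta_i$. Since $X(u')^2+2Du'v'+Y(v')^2=\frac12\Gamma's'$ and $s'=1-\Gamma'$, the condition becomes
\begin{equation}
\label{second-order}
\sum_i\zeta_i^2\,\frac{\Gamma'(r^{(i)})}{1-\Gamma'(r^{(i)})}\geq0 .
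\end{equation}
It follows that
\begin{equation}
\label{one-middle}
\text{at most one colour $i$ satisfies $|r^{(i)}|<r_*$.}
\end{equation}
Indeed, two such colours would sit at the same point by \eqref{root-eq}. Giving them $\zeta=1$ and $\zeta=-1$, and all other colours $\zeta=0$, would violate \eqref{second-order}.
\medskip

\paragraph{\bf The case $h>0$.} The equation $\Gamma(r)=h$ has at most one positive solution $r_1$. It has at most two negative solutions, and these are smaller than $r_1$ in absolute value when $r_1$ exists. Let $m$ be the number of colours at $r_1$. Since $S=-\theta h<0$, we have $m\leq a$.

Suppose that $m<a$. In Section \ref{sec-averaging}, give the sign $+1$ to these $m$ colours and to one further colour, and the sign $-1$ to the rest. Then $S^0>S$, while $S^1\leq0$ because $m+1\leq a$. If $S^0<0$, then $|S^0|<|S|$. Otherwise, $S^\lambda=0$ for some $\lambda$. In both cases, \eqref{averaging} contradicts maximality. Thus $m=a$.

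As $(f,g)$ is not a two-block pair, both negative solutions occur. Call them $-r_2$ and $-r_3$, where $0<r_2<r_*<r_3<r_1$. By \eqref{one-middle}, one colour is at $-r_2$ and $a$ colours are at $-r_3$. Define
\begin{equation}
\label{eta-eps}
\eta=\frac{\Gamma(r_1)-\Gamma(r_3)}{r_1-r_3}=\frac{2h}{r_1-r_3},\qquad \eps=-\frac{\Gamma(r_2)}{r_2}=\frac{h}{r_2}.
\end{equation}
Then $s(r_1)-s(r_3)=2h(1/\eta-1)$ and $s(r_2)=h(1+1/\eps)$. Hence $S<0$ implies that
\begin{equation}
\label{key-ineq}
2a\Big(\frac1\eta-1\Big)\leq1+\frac1\eps .
\end{equation}

\paragraph{\bf The case $h=0$.} Now the solutions of $\Gamma(r)=0$ are $0$ and at most one pair $\pm r_0$, where $r_0>r_*$. Since $S=0$, equally many colours are at $r_0$ and at $-r_0$. As $q$ is odd, \eqref{one-middle} shows that one colour is at $0$, and that $a$ colours are at each of $\pm r_0$.

Take $\zeta=1$ for the colour at $0$, and $\zeta=-1/(2a)$ for all others. This perturbation is admissible: $\sum_i\zeta_i=0$, and the first-order changes of $|f|+|g|$ and of $\sM$ vanish because $u^k+v^k$ and $u^{k+1}+v^{k+1}$ are even functions of $r$. With
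\begin{equation}
\label{eta-eps-0}
\eta=\Gamma'(r_0),\qquad\eps=-\Gamma'(0)=\rho-1,
\end{equation}
inequality \eqref{second-order} is again \eqref{key-ineq}.
\medskip

In both cases, $0<\eta<1$ and $\eps>0$. Since $a\geq2$, we conclude from \eqref{key-ineq} that
\begin{equation}
\label{to-contradict}
\frac4\eta\leq5+\frac1\eps .
\end{equation}
The next lemma contradicts this.

\begin{lemma}[Bounds on the slopes]
\label{lem-slopes}
In both cases, $\eta\leq2\eps$. Moreover, if $\eps\geq1/5$, then $\eta<2/5$.
\end{lemma}

Indeed, if $\eps<1/5$, then $4/\eta\geq2/\eps>5+1/\eps$. If $\eps\geq1/5$, then $4/\eta>10\geq5+1/\eps$. This proves Proposition \ref{prop-blocks} for odd $q$, subject to Lemma \ref{lem-slopes}.

\subsection{The shape of $\Gamma$: Proof of Lemma \ref{lem-slopes}}
\label{sec-shape}
Since $q\geq5$, \eqref{rho-bound} gives $1<\rho\leq k/4$, so that $k\geq5$. In what follows, $r>0$.
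\medskip

\paragraph{\bf Step 1: $\Omega$ is non-decreasing.} We compute that
\[
\Omega'=\frac{k(k-1)}{\Omega}\big[u^{k-2}-v^{k-2}-kr(uv)^{k-2}\big].
\]
By the arithmetic--geometric mean inequality, $u^{k-2}-v^{k-2}\geq(k-2)\,r\,(uv)^{(k-3)/2}$. Further, $k(uv)^{k-2}=\sqrt D\,(uv)^{(k-3)/2}$ and $\sqrt D\leq\rho\leq k-2$. Hence $\Omega'\geq0$. In particular, $X+Y\geq2\rho$, and \eqref{derivatives} yields
\begin{equation}
\label{Gamma-bounds}
1-\rho\leq\Gamma'\leq\tfrac12,\qquad\text{so that}\qquad \eps\leq\rho-1\quad\text{and}\quad s\geq r/2 .
\end{equation}

\paragraph{\bf Step 2: $D$ is a convex function of $r^2$.} By \eqref{derivatives},
\[
-\frac{dD}{d(r^2)}=\frac{k^2(k-1)}{2\Omega}\,(uv)^{k-2}\Big(1+\frac{ks}{r}\Big),
\]
and we must show that this is non-increasing. The polynomial $s/r=\sum_{j=0}^{k-1}u^jv^{k-1-j}$ is a positive combination of terms $(uv)^i(u^m+v^m)$ with $i\geq0$ and $0\leq m\leq k-1$. By Step 1, and since $uv$ decreases, it suffices to show that $(uv)^{k-2}(u^m+v^m)$ is non-increasing for $1\leq m\leq k-1$. As $u^{m-1}Y\leq v^{m-1}X$,
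\[
(u^m+v^m)'\leq\frac m\Omega(u^{m-1}-v^{m-1})=\frac{mr}{uv\,\Omega}\sum_{j=1}^{m-1}u^jv^{m-j}\leq\frac{m(m-1)}{2}\,\frac{r}{uv\,\Omega}\,(u^m+v^m).
\]
Using \eqref{derivatives} and $s\geq r/2$, the logarithmic derivative of $(uv)^{k-2}(u^m+v^m)$ is therefore at most
\[
\frac{r}{uv\,\Omega}\Big[\frac{(k-1)(k-2)}2-(k-2)\Big(1+\frac k2\Big)\Big]<0 .
\]

\paragraph{\bf Step 3: Proof that $\eta\leq2\eps$.} Since $D(r_*)=1$, Steps 1 and 2 show that
\[
\Gamma'(r)=(r^2-r_*^2)R(r),
\]
where $R$ is continuous, positive and non-increasing. We claim that, whenever $0<r_2<r_*<r_3<r_1$ and $\Gamma(r_1)=-\Gamma(r_2)=-\Gamma(r_3)$,
\begin{equation}
\label{superadditive}
r_1\geq r_2+r_3 .
\end{equation}
For the proof, we redefine $R$ to be constant on $[r_1,\infty)$, and extend $\Gamma$ accordingly. Since $\Gamma$ is strictly increasing beyond $r_*$, it suffices to show that $\Gamma(r_2+r_3)\leq\Gamma(r_1)$. Let
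\[
W(r)=\begin{cases}2&\text{for }0\leq r\leq r_2,\\ -3r_2/(r_3-r_2)&\text{for }r_2<r\leq r_3,\\ 1&\text{for }r_3<r\leq r_2+r_3,\end{cases}
\qquad\quad I(t)=\int_0^tW(r)(r^2-r_*^2)\,dr .
\]
Direct integration gives $\int W(r)\,dr=\int W(r)r^2\,dr=0$, so that $I(0)=I(r_2+r_3)=0$. The function $I$ decreases on $[0,r_2]$ and on $[r_*,r_3]$, and it increases on $[r_2,r_*]$ and on $[r_3,r_2+r_3]$. At its only interior local maximum, using that $r_3>r_*$,
\[
I(r_*)=-2r_*^2r_2+\tfrac23r_2^3+\frac{r_2(r_*-r_2)^2(2r_*+r_2)}{r_3-r_2}\leq-r_*r_2^2-\tfrac13r_2^3<0 .
\]
Thus $I\leq0$ everywhere. Integrating by parts,
\[
\Gamma(r_2+r_3)-\Gamma(r_1)=\int_0^{r_2+r_3}W(r)\Gamma'(r)\,dr=-\int_0^{r_2+r_3}I\,dR\leq0,
\]
which proves \eqref{superadditive}.

For $h>0$, the bound $\eta\leq2\eps$ is immediate from \eqref{eta-eps} and \eqref{superadditive}. For $h=0$, apply this bound to the three solutions of $\Gamma=h'$ with $h'>0$ small. As $h'\searrow0$, the quantities in \eqref{eta-eps} converge to those in \eqref{eta-eps-0}.
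\medskip

\paragraph{\bf Step 4: Proof that $\eta<2/5$ when $\eps\geq1/5$.} By \eqref{Gamma-bounds}, now $\rho\geq6/5$. We show that $\Gamma'<2/5$ everywhere. By \eqref{derivatives}, this is equivalent to $X+Y+5D>3$. We may assume that $X+Y\leq3$. Since $X+Y\geq2\rho\geq12/5$, it is enough to prove that $D>3/25$.

Let $\hat u=u/w\geq1$, $\hat v=v/w\leq1$ and $l=k-1\geq4$. Then $\hat u^{\,l}=X/\rho\leq5/2$. As $(1+1.03/l)^l\geq1.2575^4>5/2$, we can write $\hat u=1+t/l$ with $0\leq t\leq1.03$. Dividing \eqref{curve} by $w$ gives
\[
\hat u+\hat v+\frac{X\hat u+Y\hat v}{k}=2+\frac{2\rho}{k},\qquad\text{so that}\qquad \hat v\geq2-\hat u-\frac{3\hat u-12/5}{k}.
\]
Here $3\hat u-12/5\leq1.3725$ and $\hat u/k\leq1.006/l$. Therefore,
\[
\hat u\hat v\geq1-\frac{t^2}{l^2}-\frac{1.3725\cdot1.006}{l}\geq1-\frac{1.65}{l}.
\]
Since $(1-1.65/l)^l$ increases with $l$, we conclude that
\[
D=\rho^2(\hat u\hat v)^l\geq1.44\cdot0.5875^4>0.17>3/25 .
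\]
This proves Lemma \ref{lem-slopes}, and with it Proposition \ref{prop-blocks}. \qed

\end{document}
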